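# Exclusion from Overlaps: A Sharp Pauli Principle for Partially Distinguishable Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli's principle allows one fermion per orbital when all internal states coincide. We derive its replacement for internal states with an arbitrary Gram matrix $S$. Under dynamics that leave the internal states alone, the largest mean occupation of an orbital lies between $L-2.4L^{1/3}$ and $L+2$, where $L=\inf_{t>0}[t+\operatorname{Tr}S(t+S)^{-1}]$. This holds for every particle number, and the exponent $1/3$ is optimal. The capacity of any number of orbitals is likewise fixed by the spectrum of $S$, up to a relative error that vanishes as the capacity grows. We also obtain the equilibrium distribution of the ideal gas. For fermions, these results replace the postulates of WH statistics with quantities computed from the overlaps.

---

Fermions with orthogonal internal states can share an orbital, while fermions with equal internal states cannot. For the cases in between, Wang *et al.* [1] proposed WH statistics, whose postulated state count has a fractional Gibbs factor and a separate weight $\kappa$ that caps the filling at $1/\kappa$. Microscopic Pauli principles are known within a given permutation symmetry sector [2–5], as are the steady states of such sectors [6]. A general preparation, however, populates many sectors, with weights that depend on all multiparticle phases [4,7]. To our knowledge, sharp estimates of the populated sectors have been confined to identically prepared particles and orthogonal species [8–11].

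We give three results for arbitrary overlaps. First, we determine the capacity of one orbital (Table I). Second, we show that the capacity of any number of orbitals is essentially a function of the Gram spectrum. Third, we derive the distribution function and the equation of state.

**Table I.** The quantity $L$ of Eq. (3) for several preparations of $N$ fermions.

| Preparation | Nonzero Gram eigenvalues | $L$ |
|---|---|---|
| Identical internal states | $N$ | $1$ |
| $q$ equal orthogonal species, $N\ge q^2$ | $N/q$ | $q$ |
| $q$ equal orthogonal species, $N\le q^2$ | $N/q$ | $2\sqrt N-N/q$ |
| Orthogonal internal states | $1$ | $2\sqrt N-1$ |
| Uniform overlap $S_{ij}=\sqrt\lambda$ | $1+(N-1)\sqrt\lambda$ once, $1-\sqrt\lambda$ otherwise | $2\sqrt{(1-\sqrt\lambda)N}+O(1)$ |
| Power law | $\sigma_a\propto a^{-2}$ | $\sim\frac32(3N)^{1/3}$ |

We make two assumptions. First, the $N$ fermions start in orthogonal orbitals, and fermion $i$ has a pure internal state, or *label*, $\psi_i\in\mathbb C^d$. The Gram matrix $S_{ij}=\langle\psi_i|\psi_j\rangle$ has eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. We write $\lambda$ for the mean of $|S_{ij}|^2$ over $i\ne j$, which is the mean Hong-Ou-Mandel visibility.

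Second, the dynamics is *label-blind*: it is a quantum channel whose Kraus operators act only on the orbitals and commute with particle permutations. Interactions, driving, baths and feedback are all allowed.

The $N$-fermion space decomposes as $\bigoplus_\nu V_{\nu'}\otimes V_\nu$. Here $\nu$ is a Young diagram with $N$ boxes, $\nu'$ is its transpose, and the factors are irreducible representations of the orbital and label unitary groups. Label-blind dynamics conserves $\nu$. Its probability is the squared norm of the $\nu$-component of $\psi_1\otimes\cdots\otimes\psi_N$, and $\mathbb E$ denotes the corresponding average.

Let $\ell=\nu'_1$ be the number of rows and $f_\nu$ the dimension of the symmetric group representation. The *content* $c$ of a box is its column index minus its row index. By the hook-content formula [12], the number of accessible states in $G$ orbitals is

$$\Omega_\nu=\dim V_{\nu'}=\frac{f_\nu}{N!}\prod_{b\in\nu}(G-c_b).\tag{1}$$

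This count was used for two-level labels in Ref. [13].

Every occupation list in $V_{\nu'}$ is majorized by $\nu'$, and a label-blind channel can reset each sector to its highest weight state. The largest attainable mean number of fermions in $k$ orbitals is therefore

$$F_k=\mathbb E\,(\nu'_1+\dots+\nu'_k).\tag{2}$$

By mixing orbital permutations, every list of mean occupations with total $N$ that obeys these bounds can be reached. The ratio $F_k/k$ is the microscopic counterpart of $1/\kappa$, and the problem is to evaluate it.

**Theorem 1.** *For every $N$ and every Gram matrix $S$,*

$$L-2.4\,L^{1/3}\le F_1\le L+2,\qquad L=\inf_{t>0}\Big[t+\sum_a\frac{\sigma_a}{t+\sigma_a}\Big].\tag{3}$$

The exponent $1/3$ cannot be lowered. For orthogonal labels, $\nu$ has the Plancherel distribution, and $2\sqrt N-F_1\sim1.77\,N^{1/6}$ [14].

To treat several orbitals, let $\tilde F_k$ be the average (2) taken with the Schur measure $e^{-N}f_\nu\,s_\nu(\sigma)/|\nu|!$ on diagrams of all sizes [15], where $s_\nu$ is the Schur function. It depends only on the eigenvalues of $S$.

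**Theorem 2.** *For every $N$, $S$ and $k\ge1$,*

$$0\le F_k-\tilde F_k\le\min\{k(k+1),\,4F_k/\sqrt k\}\le4F_k^{4/5}.\tag{4}$$

In particular, two preparations with the same Gram spectrum have single-orbital capacities within two particles of each other, whatever their multiparticle phases.

We prove Theorem 2 in four steps, by replacing each particle with a Poisson number of copies in the manner of Lindeberg. We take $d=N+1$, so that one label direction is unused. An addable or removable box is identified with its content $x$.

*First, we describe the addition of one particle.* Fix a label $\psi$, and let $\mu$ be the diagram for the subgroup $U(d-1)$ that fixes $\psi$. It can be measured together with $\nu$, and $\nu/\mu$ has at most one box in each column. The Clebsch-Gordan coefficients of the defining representation [16] give the following rule. Appending $\psi$ to any state of type $(\nu,\mu)$ leaves $\mu$ unchanged and adds the box $x$ with probability $p(x)$, where

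$$C(z)=\sum_x\frac{p(x)}{z-x}=\frac{\prod_{j<d}(z-\mu_j+j)}{\prod_{i\le d}(z-\nu_i+i-1)}.\tag{5}$$

The successive diagrams and $\mu$ are commuting observables, so repeated additions of $\psi$ form a Markov chain. For an unused label, $\mu=\nu$ and $p$ is Kerov's transition measure $w_\nu(x)=f_{\nu+x}/[(|\nu|+1)f_\nu]$ [17].

Write $p_j$ and $w_j$ for the two probabilities of adding to column $j$. Equation (5) gives

$$p(x)=w_\nu(x)\prod_{b\in\nu/\mu}\Big(1+\frac1{x-c_b}\Big).$$

The $c_b$ are distinct integers different from $x$. If $x$ is in column $j$, at most $j-1$ of them are smaller than $x$, and the other factors lie in $[0,1)$. Hence

$$p_j\le w_j\prod_{r=1}^{j-1}\Big(1+\frac1r\Big)=j\,w_j.\tag{6}$$

*Second, we establish two sum rules.* They extend an argument of Vershik and Kerov [18]. Take any product state of $M$ labels. Let $\mathbb E_i$ be the average with particle $i$ left out and with $p$ computed for its label. Then

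$$\sum_i\mathbb E_i[p_jw_j]\le1,\qquad\sum_i\mathbb E_i\sum_{j\le k}p_j\le\mathbb E\,(\nu'_1+\dots+\nu'_k).\tag{7}$$

To see this, consider the projector onto the event that all particles have diagram $\nu$ and all but the $i$th have diagram $\nu-x$. Its sum over $i$ is central in the group algebra. Taking the trace shows that this sum equals $Mf_{\nu-x}/f_\nu=1/w_{\nu-x}(x)$ in sector $\nu$. Weighting by $w_{\nu-x}(x)$ gives the first rule, since a column has at most one removable box.

For the second rule, put $n_*=\nu'_1+\dots+\nu'_k$, and let $q_*$ be the sum of $f_{\nu-x}/f_\nu$ over removable boxes in the first $k$ columns. We need $Mq_*\le n_*$. Place $M$ fermions in sector $\nu$ with $n_*$ of them in $k$ given orbitals, and discard one at random. On average $n_*(1-1/M)$ remain in those orbitals. The remaining diagram is $\nu-x$ with probability $f_{\nu-x}/f_\nu$, so this average is at most $n_*-q_*$, as required.

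*Third, we append the same label twice.* Let $\delta_k$ be the probability that the second box falls in the first $k$ columns, minus that probability for the first box. We claim that

$$0\le-\delta_k\le2\sum_{j\le k}j\,p_jw_j,\qquad-\sum_{k\le K}\delta_k\le2\sum_{j\le K}p_j.\tag{8}$$

The two boxes lie in different columns. At either step, a box is therefore in the first $k$ columns exactly when its content is at most $\theta=k-1-\nu'_k$. Adding $x$ changes $C(z)$ to $C(z)+C(z)/(z-x-1)$, and partial fractions give

$$-\delta_k=\sum_{y\le\theta\le x}\frac{p(x)p(y)}{x+1-y}+\sum_{x<\theta<y}\frac{p(x)p(y)}{y-x-1}\ \ge0.\tag{9}$$

All sums run over the support of $p$, whose points are at least two apart. A given pair $(x,y)$ occurs for exactly $|x+1-y|$ integer values of $\theta$, none smaller than $\min(x,y)$. Since $\theta$ increases strictly with $k$, summing over $k$ proves the last bound in (8).

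For the middle bound, set $B=\sum_{y\le\theta<x}p(x)p(y)/(x-y-1)$. In the first sum of (9), the terms with $x>\theta$ total at most $B$. The terms with $x=\theta$, together with the second sum, total $B+p(\theta)C(\theta+1)$. Moreover,

$$B+\sum_{y\le\theta}p(y)C(y+1)=\sum_{x,y\le\theta}\frac{p(x)p(y)}{y+1-x}\le\sum_{j\le k}p_j^2,$$

because a pair at distance $D\ge2$ enters with the negative coefficient $(1+D)^{-1}+(1-D)^{-1}$. Each $C(y+1)$ is nonnegative, being the probability of adding $y+1$ after $y$. Thus $-\delta_k\le2\sum_{j\le k}p_j^2$, and (6) completes the proof of (8).

*Fourth, we interpolate.* For $0\le s\le1$, keep each original particle with probability $1-s$, and independently add a Poisson number of copies of it with mean $s$. Let $F_k(s)$ be the resulting average (2), so that $F_k(0)=F_k$.

At $s=1$ we have, up to ordering, a Poisson number of independent particles in the mixed state $A/N$, where $A=\sum_i|\psi_i\rangle\langle\psi_i|$. The nonzero eigenvalues of $A$ are those of $S$, so $F_k(1)=\tilde F_k$.

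Differentiating the Bernoulli and Poisson weights gives

$$\frac{dF_k}{ds}=(1-s)\sum_i\mathbb E\big[\delta_k\text{ for }\psi_i\ \big|\ \text{original particle }i\text{ absent}\big].$$

Now insert (8). The factor $1-s$ is the probability that particle $i$ is present, so the resulting sums are the contributions of the original particles to (7). The copies contribute nonnegative terms. Therefore

$$0\le-\frac{dF_k}{ds}\le k(k+1),\qquad-\sum_{k\le K}\frac{dF_k}{ds}\le2F_K(s)\le2F_K.$$

Integration gives $0\le F_k-\tilde F_k\le k(k+1)$ and $\sum_{k\le K}(F_k-\tilde F_k)\le2F_K$.

Both capacities are nondecreasing and concave in $k$, and vanish at $k=0$. Averaging over the $r=\lceil2\sqrt k\rceil$ indices from $k$ to $k+r-1$ yields

$$F_k\le\Big(1+\frac{r-1}{2k}\Big)\tilde F_k+\frac2r\Big(1+\frac{r-1}k\Big)F_k\le\tilde F_k+\frac{4F_k}{\sqrt k}.$$

Finally, the minimum in (4) is at most $(2k^2)^{1/5}(4F_k/\sqrt k)^{4/5}\le4F_k^{4/5}$. This proves Theorem 2.

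Theorem 1 now follows once we show that $L-2.4L^{1/3}\le\tilde F_1\le L$. In the Schur measure, $\ell$ is the length of a longest strictly monotone subsequence of a random word. For that problem, Basdevant, Gerin and Marivain [11] introduced the variational expression $L$, proved the upper bound, and obtained an asymptotic lower bound $L/2$. We derive both required bounds from one resolvent identity. It is in the spirit of discrete loop equations [19], and its moving argument resembles the barrier of Ref. [20].

Realize the Schur measure by independent Poisson numbers of particles with orthonormal labels $a$ and means $\sigma_a$. Add a probe particle $0$. In terms of transpositions, define $X=\sum_i(0i)$ and $J_i=\sum_{j\ne0,i}(ij)$. In sector $\nu$, the eigenvalues of $X$ and $J_i$ are the contents of the added and removed boxes [17].

For $z>\ell$, put $R_i=(z+J_i)^{-1}$. The sum $\sum_iR_i$ is central, and we call its value $z-t_\nu(z)$. Multiply the relation $(0i)(z+X)=(z+J_i)(0i)+1$ on the left by $R_i$ and sum over $i$. This gives, in sector $\nu$,

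$$\sum_iR_i\,(0i)=1-t_\nu(z)\,(z+X)^{-1}.\tag{10}$$

If the probe has an unused label, the left side has zero expectation, so $1/t_\nu(z)=\sum_xw_\nu(x)/(z+x)$. Hence $t_\nu$ increases from $0$ to $\infty$ on $z>\ell$. Equation (5) with $\mu=\nu$ also gives

$$t_{\nu+x}(z)=t_\nu(z)\big[1-(z+x)^{-2}\big].\tag{11}$$

Now give the probe label $a$, and allow $z=z(\nu)>\ell$ to depend on the diagram. Write $p^a$ for its transition probability conditional on $\nu$, and set

$$t=t_\nu(z),\qquad g_a=\sum_x\frac{p^a(x)}{z+x},\qquad\Theta_a=1-t\,g_a.$$

By (10), $\Theta_a$ is the conditional mean of $\sum_iR_i$ restricted to particles with label $a$. Thus $0\le\Theta_a\le1$ and $\sum_a\Theta_a=z-t$. A sum over a Poisson number of particles averages to $\sigma_a$ times the value for one appended particle. So, for any bounded function $\phi$,

$$\mathbb E[\phi(\nu)\Theta_a]=\sigma_a\,\mathbb E\sum_xp^a(x)\frac{\phi(\nu+x)}{z(\nu+x)+x}.\tag{12}$$

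For the upper bound, fix $t>0$ and let $z(\nu)$ solve $t_\nu(z)=t$. By (11), $z(\nu+x)\ge z(\nu)$. Taking $\phi=1$ gives $\mathbb E\Theta_a\le\sigma_a(1-\mathbb E\Theta_a)/t$, that is, $\mathbb E\Theta_a\le\sigma_a/(t+\sigma_a)$. Since $\ell<z=t+\sum_a\Theta_a$, we obtain $\tilde F_1\le L$.

For the lower bound, take $z=\ell+\eta$ with $\eta>1$, so that $t$ is random. Put $\varepsilon=\eta^{-2}$ and $\phi=t/(t+\sigma_a)$.

A box outside the first column leaves $z$ unchanged. A box in the first column raises $z$ by one, which replaces $1/\eta$ by $1/(\eta+1)\ge1/\eta-\varepsilon$. In both cases, (11) and the monotonicity of $t_\nu$ show that the new value of $t$ is at least $1-\varepsilon$ times the old one. The same then holds for $\phi$.

Using $\sigma_a\phi g_a=(1-\phi)(1-\Theta_a)$ in (12), we find

$$\frac{\mathbb E[\phi\Theta_a]}{1-\varepsilon}\ge\mathbb E[(1-\phi)(1-\Theta_a)]-\varepsilon\sigma_a\mathbb Ep^a_1,$$

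where $p_1^a$ is the probability of the first column. Since $\phi\le1$, this rearranges to

$$\frac{\mathbb E\Theta_a}{1-\varepsilon}\ge\mathbb E\frac{\sigma_a}{t+\sigma_a}-\varepsilon\sigma_a\mathbb Ep_1^a.$$

The second rule in (7) gives $\sum_a\sigma_a\mathbb Ep_1^a\le\tilde F_1\le L$. Summing over $a$ and adding $\mathbb Et$, we get

$$\frac{\tilde F_1+\eta}{1-\varepsilon}\ge\mathbb E\Big[t+\sum_a\frac{\sigma_a}{t+\sigma_a}\Big]-\varepsilon L\ge(1-\varepsilon)L.$$

Thus $\tilde F_1\ge L-\eta-2L/\eta^2$. Since $L\ge\inf_t[t+1/(t+1)]=1$, we may choose $\eta=(4L)^{1/3}$. The loss is $\frac32(4L)^{1/3}<2.4L^{1/3}$, which proves Theorem 1.

We turn to thermal equilibrium, in which each sector is in its Gibbs state and keeps its initial weight [6].

**Theorem 3.** *Let an ideal gas fill a three-dimensional periodic cube at temperature $T>0$. Let $N\to\infty$ at density $\rho$, with $\sigma_a/N\to\alpha_a$ for each $a\ge1$, and put $\alpha_0=1-\sum_{a\ge1}\alpha_a$. The occupation converges to*

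$$n(\epsilon)=\sum_{a\ge1}\frac{\zeta_a}{e^{\beta\epsilon}+\zeta_a}+\zeta_0e^{-\beta\epsilon},\tag{13}$$

*where $\zeta_a\ge0$ is chosen so that its term carries density $\alpha_a\rho$. Convergence is in probability over $\nu$, for $\sum_jv(\epsilon_j)\langle n_j\rangle_\nu$ per unit volume, with $v$ bounded and continuous or $v(\epsilon)=\epsilon$.*

To prove it, we first locate the rows of $\nu$, adapting an argument of O'Donnell and Wright [9]. The operator $\sum_{i\ne j}(ij)$ has eigenvalue $\sum_a\nu_a^2-\sum_j\nu_j'^2$ and mean $\operatorname{Tr}S^2-N$. Also $\sum_j\nu_j'^2\le N\ell$.

The number of labels in the span of the top $r$ eigenvectors of $A$ has mean $\sigma_1+\dots+\sigma_r$ and never exceeds $\nu_1+\dots+\nu_r$. Summation by parts then gives $\sum_a\sigma_a\mathbb E\nu_a\ge\sum_a\sigma_a^2$. Concavity of $\sigma/(t+\sigma)$ gives $L\le2\sqrt N-1$. Combining these facts with Theorem 1,

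$$\mathbb E\sum_a(\nu_a-\sigma_a)^2\le N(F_1-1)\le2N^{3/2}.\tag{14}$$

Hence $\nu_a/N\to\alpha_a$ and $\ell=O(\sqrt N)$ in probability.

Next, the sector partition function is $Z_\nu=s_{\nu'}(\xi)$, where $\xi_j=e^{-\beta\epsilon_j-hv(\epsilon_j)}$ and $h$ is a small source. Remove the first $r$ rows of $\nu$, leaving a diagram $\tau$ with $m$ boxes. Let $e_n(\xi)$ be the partition function of $n$ identical fermions. By the Pieri and Young rules [12],

$$e_{\nu_1}\cdots e_{\nu_r}s_{\tau'}=\sum_\pi b_\pi s_{\pi'},\qquad\sum_\pi b_\pi f_\pi=\frac{N!\,f_\tau}{\nu_1!\cdots\nu_r!\,m!},$$

where $b_\pi\ge0$, $b_\nu=1$, and only diagrams $\pi$ that majorize $\nu$ occur.

Sra [21] proved that $s_\pi(\xi)/s_\pi(1,\dots,1)$ increases under majorization of $\pi$ for nonnegative $\xi$. Padding $\xi$ with arbitrarily many zeros shows that $s_\pi(\xi)/f_\pi$ does too. Transposition reverses majorization, so $s_{\pi'}\le f_\pi Z_\nu/f_\nu$ in the sum above. The hook length formula then gives

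$$1\le\frac{e_{\nu_1}\cdots e_{\nu_r}s_{\tau'}}{Z_\nu}\le\prod_{a\le r}\binom{\nu_a+\ell}{\ell}\le(N+1)^{r\ell}.\tag{15}$$

It remains to estimate $s_{\tau'}$. Round the $\xi_j$ up or down to the grid $\xi_{\max}\vartheta^{-i}$, with $\vartheta>1$, and apply the branching rule to the groups of equal variables. By (1), each box in a group of $G$ variables contributes a factor between $\max(G-\tau_1,0)$ and $G+\ell$. For fixed numbers of boxes in the groups, the branching multiplicities weighted by the symmetric group dimensions add up to $f_\tau$. With $Z_1=\sum_j\xi_j$, the multinomial theorem gives

$$\frac{Z_1}{\vartheta}-\frac{\tau_1\xi_{\max}}{1-\vartheta^{-1}}\le\Big(\frac{m!\,s_{\tau'}}{f_\tau}\Big)^{1/m}\le\vartheta Z_1+\frac{\ell\,\xi_{\max}}{1-\vartheta^{-1}}.\tag{16}$$

Here $Z_1/N$ has a positive limit, $\xi_{\max}$ is bounded, and $\tau_1/N\to\alpha_{r+1}$.

Let $N\to\infty$, then $r\to\infty$, then $\vartheta\to1$. By (15) and (16), $N^{-1}\ln[Z_\nu(h)/Z_\nu(0)]$ converges to the corresponding quantity for independent Fermi gases of densities $\alpha_a\rho$ and a Boltzmann gas of density $\alpha_0\rho$. The series over $a$ converges because its terms are $O(\alpha_a)$. All these functions are convex in $h$ and the limit is differentiable, so their derivatives at $h=0$ converge. This proves Theorem 3.

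Equation (13) reduces to the Fermi-Dirac law for $\alpha_1=1$ and to the Maxwell-Boltzmann law for $\alpha_0=1$. If a label-independent hard core is imposed instead, each allowed occupation list has multiplicity $f_\nu$. Then $Z_\nu=f_\nu e_N$, which gives the Langmuir law for all overlaps.

A fractional Gibbs factor also emerges. For uniform overlap $\lambda<1$, remove the first row to get $\tau$, with $m\sim(1-\sqrt\lambda)N$ boxes. By (14) and Theorem 1, its mean hook length is $O(\sqrt N)$ in probability. The arithmetic-geometric mean inequality gives $f_\tau\ge m!/O(\sqrt N)^m$, while always $f_\tau\le\sqrt{m!}$ and $f_\tau\le f_\nu\le2^Nf_\tau$. The prefactor in (1) is therefore

$$f_\nu/N!=(N!)^{-(1+\sqrt\lambda)/2+o(1)}.$$

The exponent runs from $1/2$ to $1$, whereas Ref. [1] postulates the exponent $\lambda$.

The theory makes three predictions. First, the two-particle visibility alone limits the capacity. With $Q=(\operatorname{Tr}S^2)^{1/2}\ge\max(\sigma_1,N\sqrt\lambda)$,

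$$\sum_a\frac{\sigma_a}{t+\sigma_a}\le\frac Nt-\frac{Q^2}{t(t+Q)}\le\frac{N-Q}t+1.$$

Theorem 1 then gives

$$F_1\le2\sqrt{(1-\sqrt\lambda)N}+3.\tag{17}$$

Uniform overlap attains this bound to leading order. For that preparation, the ordinary Pauli principle on orbital and label together gives only $F_1\le\sum_a\min(\sigma_a,1)\simeq(1-\sqrt\lambda)N$.

Second, a large occupation witnesses entanglement. The capacity is linear in the label state and $L$ is concave in $A$. Every separable label state therefore obeys $F_1\le L+2\le2\sqrt N+1$, with $L$ computed from the sum of the one-particle label states. The totally antisymmetric state of $N$ orthogonal labels has $F_1=N$.

Third, the pressure is $P=\sum_{a\ge1}P_F(\alpha_a\rho,T)+\alpha_0\rho k_BT$, where $P_F$ is the pressure of identical fermions. For uniform overlap this becomes

$$P=P_F(\rho\sqrt\lambda,T)+(1-\sqrt\lambda)\rho k_BT.\tag{18}$$

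In terms of the Fermi function $n_F$, integrated over the density of states, $\partial P_F/\partial\rho=k_BT\int n_F\big/\!\int n_F(1-n_F)>k_BT$. So (18) increases strictly with $\lambda$, and this gas has no pressure peak of the kind predicted in Ref. [1].

In summary, the Gram spectrum determines both the exclusion principle and the equilibrium distribution of independently prepared fermions. Theorems 1 and 2 hold at every particle number and for arbitrary label-blind interactions, while Theorem 3 is limited to the ideal gas. We have not treated the bosonic and anyonic cases of Ref. [1], nor the cost of the controls needed to reach the capacity.

---

[1] H. Wang, Y. Meng, K. Zhang, and R. Zhou, arXiv:2601.12838.

[2] M. Altunbulak and A. Klyachko, Commun. Math. Phys. **282**, 287 (2008).

[3] M. C. Tichy and K. Mølmer, arXiv:1702.03528.

[4] G. Dufour and A. Buchleitner, arXiv:2409.15079.

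[5] R. Reuvers, arXiv:2609.33498.

[6] B. Yadin, B. Morris, and K. Brandner, arXiv:2206.12639.

[7] V. Shchesnovich, arXiv:2609.14428.

[8] M. Keyl and R. F. Werner, Phys. Rev. A **64**, 052311 (2001).

[9] R. O'Donnell and J. Wright, arXiv:1508.01907.

[10] L. Gerin, arXiv:2301.02557.

[11] A.-L. Basdevant, L. Gerin, and M. Marivain, arXiv:2507.05775.

[12] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Chap. I.

[13] B. Yadin, B. Morris, and G. Adesso, Nat. Commun. **12**, 1471 (2021).

[14] J. Baik, P. Deift, and K. Johansson, J. Amer. Math. Soc. **12**, 1119 (1999).

[15] A. Okounkov, Selecta Math. **7**, 57 (2001).

[16] N. Ja. Vilenkin and A. U. Klimyk, *Representation of Lie Groups and Special Functions*, Vol. 3 (Kluwer, 1992), Chap. 18.

[17] S. V. Kerov, Funct. Anal. Appl. **27**, 104 (1993); P. Biane, Adv. Math. **138**, 126 (1998).

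[18] A. M. Vershik and S. V. Kerov, Funct. Anal. Appl. **19**, 21 (1985).

[19] A. Borodin, V. Gorin, and A. Guionnet, Publ. Math. IHÉS **125**, 1 (2017).

[20] J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).

[21] S. Sra, Eur. J. Combin. **51**, 492 (2016).
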